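\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}

\newcommand{\DG}{\operatorname{DG}}
\newcommand{\DGG}{\operatorname{DG}\!\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathsf C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{data}[theorem]{Data}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{example}[theorem]{Example}
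\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Self-dual resolutions which are Differential Graded Algebras]
{Self-dual resolutions of arbitrary length which are Differential Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02, 16E45}
\keywords{Differential Graded Algebras, divided powers, Poincar\'e duality}

\begin{abstract}
Let $F$ be a self-dual finite free resolution of length $n\ge 3$ over a commutative ring $P$, with $F_0=P$. We show that $F$ is a Differential Graded Algebra with Divided Powers if and only if $F$ agrees, in degrees less than $n/2$, with some resolution which is such an algebra. If $n$ is even, or $P$ is local and $F$ is minimal, then the multiplication can be chosen to exhibit Poincar\'e duality. When $n=4$ the condition always holds, and one obtains a theorem of Kustin. The bound $n/2$ is sharp for every $n\ge 5$. We also answer a local-to-global question of Kustin: the existence of the algebra structure is a local property of resolutions of length $n$ exactly when $n\le 3$, and of self-dual resolutions of length $n$ exactly when $n\le 4$.
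\end{abstract}

\maketitle

\section{Introduction.}

Fix a commutative ring $P$ and a self-dual resolution
$$F:\quad 0\to F_n\to F_{n-1}\to\cdots\to F_1\to F_0=P$$
by finitely generated free modules, with $n\ge 3$. Kustin \cite[Thm.~4.6]{Ku19} proved that if $n=4$ and $P$ is Noetherian, then $F$ is a Differential Graded Algebra with Divided Powers (a $\DGG$-algebra) which exhibits Poincar\'e duality. Theorem~\ref{main} extends this result to every length and every ring:
\begin{quote}
{\it $F$ is a $\DGG$-algebra if and only if, in degrees less than $n/2$, the complex $F$ coincides with some $\DGG$-algebra resolution $A$.}
\end{quote}
The resolution $A$ may be infinite, it need not satisfy any duality, and its remaining modules may be as large as one likes. The conclusion concerns the given complex $F$, to which nothing is added. The multiplication which we construct exhibits Poincar\'e duality if $n$ is even, and also if $n$ is odd and the middle differential of $F$ has its entries in the Jacobson radical. Example~\ref{odd} shows that some such restriction is needed for every odd $n$. If $n=4$, then only $F_1\to F_0$ has to be matched. Tate's construction \cite{T57} always does this, and Kustin's theorem follows.

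The problem of putting a multiplication on a prescribed resolution goes back to Buchsbaum and Eisenbud \cite{BE77}, who solved it in length at most three. Minimal resolutions of codimension four Gorenstein rings were treated by Kustin and Miller \cite{KM80} and Kustin \cite{K87}; the local and minimal hypotheses were removed in \cite{Ku19}. No unconditional statement of this kind holds beyond these cases. Avramov \cite{Av81} has counterexamples of length four, and Srinivasan \cite{Sr96} has a self-dual counterexample of length five. More recent obstructions are due to Katth\"an \cite{Ka19} and Nelson \cite{Ne26}. Theorem~\ref{main} says that, for a self-dual resolution, every obstruction is already an obstruction to realizing the first half of $F$. Theorem~\ref{sharp} says that the entire first half is needed.

In \cite[Rem.~4.7]{Ku19}, Kustin asks in what generality the implication
\begin{equation}\tag{$*$}\label{LG}
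F_{\mathfrak p}\text{ is a $\DGG$-algebra for every prime $\mathfrak p$}\implies F\text{ is a $\DGG$-algebra}
\end{equation}
is valid. We determine the lengths in which it holds. According to Theorem~\ref{locglob}, it fails over regular domains in every length $n\ge 4$, and it fails for self-dual resolutions in every length $n\ge 5$. Thus the cases covered by \cite{BE77} and \cite{Ku19} are the only lengths in which \eqref{LG} is true.

Two ideas from rational homotopy theory should be acknowledged. We produce a duality algebra by dividing a larger algebra by the elements which are orthogonal to everything. Over a field, this is the method of ``orphans'' of Lambrechts and Stanley \cite{LS08}; see also H\'ajek \cite{Ha20}. In those papers the underlying complex of the quotient is not prescribed. Also, the form of our criterion resembles the theorem of Fern\'andez and Mu\~noz \cite[Thm.~3.1]{FM05} that the formality of a closed oriented manifold is decided below half its dimension. We do not use the results of these papers.

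The argument runs as follows. Let $k$ be the largest integer less than $n/2$. In Lemma~\ref{embed} we adjoin bases of $F_{k+1},\dots,F_n$ to $A$ as new variables, and obtain a $\DGG$-algebra resolution $T$ which contains $F$ as a subcomplex. In $T$, the products of low-degree elements of $F$ with high-degree elements of $F$ satisfy no relations. This allows us, in Lemma~\ref{orient}, to find a functional $\ep:T_n\to P$ for which $\ep(xy)$ is the given self-duality of $F$ whenever $y$ has degree at least $k+2$. In Lemma~\ref{ideal} we use $\ep$ to define an ideal $N$, closed under the differential and divided powers, such that $T=F\oplus N$. Then $F\cong T/N$ inherits all of the axioms from $T$; in particular, associativity does not have to be checked. The negative results of Sections~\ref{sec-sharp} and \ref{sec-LG} all come from one Massey product calculation, Lemma~\ref{massey}.

\tableofcontents

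\section{Notation, conventions, and preliminary results.}

\begin{conventions}
The ring $P$ is commutative; it is not assumed to be Noetherian. We write $(-)^*$ for $\Hom_P(-,P)$ and $|x|$ for the homological degree of $x$.
\begin{enumerate}[\rm(a)]
\item A {\it resolution} is a complex $\cdots\to F_1\to F_0=P\to 0$ of free $P$-modules with $\HH_i(F)=0$ for $i>0$. It is {\it finite of length $n$} if each $F_i$ is finitely generated and $F_i=0$ for $i>n$.
\item Two complexes $F$ and $A$, with $F_0=A_0=P$, {\it agree through degree $k$} if there is an isomorphism of complexes $F_{\le k}\cong A_{\le k}$ which is the identity in degree zero. We treat this isomorphism as an identification.
\item If $E$ is a module, then $\CC_i(E)$ is the complex $E\xrightarrow{1}E$, placed in degrees $i+1$ and $i$. A {\it trivial complex} is a finite direct sum of complexes $\CC_i(P^r)$.
\end{enumerate}
\end{conventions}

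\begin{definition}
A {\it $\DG$-algebra} is a non-negatively graded complex $A$, with $A_0=P$, equipped with a unital associative $P$-bilinear product such that
$$d(xy)=(dx)y+(-1)^{|x|}x\,dy,\qquad xy=(-1)^{|x||y|}yx,$$
and $x^2=0$ when $|x|$ is odd. A {\it $\DGG$-algebra} has, in addition, divided powers $x^{(r)}$ of the elements of positive even degree, in the sense of \cite[Def.~1.7.1]{GL}, with $d(x^{(r)})=(dx)x^{(r-1)}$. A resolution with one of these structures is a {\it $\DG$-resolution} or a {\it $\DGG$-resolution}; it need not be finite. A $\DG$-resolution $F$ which is finite of length $n$ {\it exhibits Poincar\'e duality} if $F_n\cong P$ and all of the products $F_i\otimes F_{n-i}\to F_n$ are perfect pairings.
\end{definition}

\begin{chunk}\label{tate}
We recall Tate's adjunction of variables; see \cite{T57}, \cite[Ch.~1]{GL}, or \cite[\S6.1]{Av98}. Let $A$ be a $\DGG$-algebra and let $\{z_\lambda\}$ be a family of cycles of degree $j-1\ge 0$. There is a $\DGG$-algebra $A\la X\ra\supseteq A$ with new variables $X_\lambda$ of degree $j$ and $dX_\lambda=z_\lambda$. As an algebra, it is the tensor product of $A$ with the exterior algebra (if $j$ is odd) or the divided power algebra (if $j$ is even) on the $X_\lambda$. In particular,
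$$A\la X\ra_i=A_i\ \text{ for $i<j$}\qquad\text{and}\qquad A\la X\ra_j=A_j\oplus\textstyle\bigoplus_\lambda PX_\lambda.$$
Suppose that each $A_i$ is free, $k\ge 1$, and $\HH_i(A)=0$ for $0<i<k$. By killing homology one degree at a time, one enlarges $A$ to a $\DGG$-resolution using only variables of degree greater than $k$.
\end{chunk}

\begin{lemma}\label{embed}
Let $F$ be a finite resolution which agrees through degree $k\ge 1$ with a $\DGG$-resolution $A$. There is a $\DGG$-resolution $T$, which contains $A$ as a $\DGG$-subalgebra and $F$ as a subcomplex, such that
\begin{enumerate}[\rm(a)]
\item\label{embed.a} $T_i=A_i=F_i$ for $i\le k$,
\item\label{embed.b} the multiplication map $F_{\le k}\otimes F_{>k}\to T$ is a split injection of graded $P$-modules, and
\item\label{embed.c} there is a map of complexes $\pi:T\to F$ which is the identity on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
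Adjoin to $A$ a basis of $F_{k+1}$, then a basis of $F_{k+2}$, and so on, each basis element being a new variable with the differential that it has in $F$. The resulting algebra contains $F$ as a subcomplex and is unchanged in degrees at most $k$. Use \ref{tate} to enlarge it to a $\DGG$-resolution $T$ which satisfies (\ref{embed.a}).

The graded $A$-module $T$ has a basis which includes $1$ and the chosen basis of $F_{>k}$. Since $F_{\le k}=A_{\le k}$ is a summand of the graded $P$-module $A$, this gives (\ref{embed.b}). It also shows that $T/F$ is a complex of free modules. The inclusion $F\subseteq T$ is a quasi-isomorphism, so $T/F$ is exact and bounded below. Therefore $T/F$ is a direct sum of complexes $\CC_i(E)$ with $E$ projective, and $T\to T/F$ splits as a map of complexes. This gives (\ref{embed.c}).
\end{proof}

The next lemma arranges the hypothesis of Lemma~\ref{embed} at the cost of some trivial summands. When $k=1$ there is no cost.

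\begin{lemma}\label{stabilize}
Let $F$ be a finite resolution and $k\ge 1$. There are integers $r_2,\dots,r_k\ge 0$ such that $F\oplus\bigoplus_{i=2}^k\CC_i(P^{r_i})$ agrees through degree $k$ with a $\DGG$-resolution. For $r_2$ one may use any integer which is at least $\binom{\rank F_1}{2}$.
\end{lemma}

\begin{proof}
For $1\le j\le k$, we construct an algebra $U$, obtained from $P$ by adjoining finitely many variables, which agrees through degree $j$ with a resolution $F'=F\oplus\bigoplus_{i=2}^j\CC_i(P^{r_i})$. When $j=k$, an application of \ref{tate} finishes the proof.

For $j=1$, let $U$ be the Koszul complex $\bigwedge F_1$. Assume that $U$ and $F'$ have been found for some $j$. The module $U_{j+1}$ is free of finite rank, and $dU_{j+1}\subseteq dF'_{j+1}$ because $F'$ is exact in degree $j$. Choose $\mu:U_{j+1}\to F'_{j+1}$ with $d\mu=d$. Adjoin to $U$ a basis of $F'_{j+1}$, with the differential of $F'$, together with any finite number $q$ of variables of degree $j+1$ with zero differential. In degree $j+1$ the new algebra is
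$$F'_{j+1}\oplus\{u-\mu(u)\mid u\in U_{j+1}\}\oplus P^q,$$
and $d$ vanishes on the last two summands. Hence the new algebra agrees through degree $j+1$ with $F'\oplus\CC_{j+1}(P^{r_{j+1}})$, where $r_{j+1}=\rank U_{j+1}+q$. At the first step $U_2=\bigwedge^2F_1$.
\end{proof}

\begin{observation}\label{onedegree}
Let $\theta:X\to Y$ be a quasi-isomorphism of complexes. If $\theta_i$ is bijective for all $i\ne m$, then $\theta_m$ is also bijective.
\end{observation}

\begin{proof}
Suppose that $\theta_m(x)=0$. Then $x$ is a cycle, and hence $x=dx'$ for some $x'$. The cycle $\theta(x')$ is homologous to the image of a cycle of $X$. Since $\theta_{m+1}$ and $\theta_{m+2}$ are bijective, $x'$ is a cycle; so $x=0$. Thus $\theta$ is injective. Its cokernel is exact and concentrated in one degree, and is therefore zero.
\end{proof}

\section{Poincar\'e duality.}

If $F$ is finite of length $n$, let $F^\vee$ be the complex with $F^\vee_i=F_{n-i}^*$ whose differential sends $f\in F^\vee_i$ to $(-1)^{i+1}f\circ d$. We call $F$ {\it self-dual} if $F\cong F^\vee$. The choice of signs does not affect the isomorphism class of $F^\vee$; so, for $n=4$, this is the hypothesis of \cite{Ku19}.

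\begin{data}\label{data}
Let $F$ be a self-dual resolution of length $n\ge 3$ and let $k$ be the largest integer less than $n/2$. Thus $k\ge 1$ and $n$ is $2k+1$ or $2k+2$. Fix an isomorphism $\phi:F\to F^\vee$ and put $\la x,y\ra=\phi(x)(y)$. The pairings $\la-,-\ra:F_i\otimes F_{n-i}\to P$ are perfect and
\begin{equation}\label{adjoint}
\la dx,y\ra+(-1)^{|x|}\la x,dy\ra=0\qquad\text{whenever $|x|+|y|=n+1$.}
\end{equation}
Assume that $F$ agrees through degree $k$ with a $\DGG$-resolution $A$, and fix $T$ and $\pi$ as in Lemma~\ref{embed}. Products of elements of $F$ are computed in $T$.
\end{data}

No symmetry is required of $\la-,-\ra$. For $n=4$, the correction which is made in the next proof is the counterpart of \cite[Lem.~3.5]{Ku19}.

\begin{lemma}\label{orient}
In the situation of Data~{\rm\ref{data}}, there is a homomorphism $\ep:T_n\to P$ such that $\ep(dT_{n+1})=0$ and
\begin{equation}\label{match}
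\ep(xy)=\la x,y\ra\qquad\text{for all $x\in F_i$ and $y\in F_{n-i}$,}
\end{equation}
whenever $0\le i\le n-k-2$.
\end{lemma}

\begin{proof}
Begin with $\ep(t)=\la 1,\pi(t)\ra$. This map kills $dT_{n+1}$, because $F_{n+1}=0$, and it satisfies \eqref{match} for $i=0$.

Let $1\le i\le n-k-2$. Assume that $\ep$ kills $dT_{n+1}$ and satisfies \eqref{match} for all indices less than $i$. Define $\gamma:F_i\otimes F_{n-i}\to P$ by
$$\gamma(x\otimes y)=\la x,y\ra-\ep(xy).$$
If $z\in F_{n-i+1}$, then \eqref{adjoint} and the equation $\ep(d(xz))=0$ give
$$\gamma(x\otimes dz)=(-1)^{i+1}\big(\la dx,z\ra-\ep((dx)z)\big)=0.$$
The sequence $F_{n-i-1}^*\to F_{n-i}^*\to F_{n-i+1}^*$ is exact, since $F^\vee\cong F$ and $i\ge 1$. As $F_i$ is free, there is a map $\sigma:F_i\otimes F_{n-i-1}\to P$ with
$$\gamma(x\otimes y)=(-1)^i\sigma(x\otimes dy).$$

If $0\le p\le n-k-2$, then $p\le k$ and $n-1-p>k$. By Lemma~\ref{embed}(\ref{embed.b}), multiplication identifies
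$$\bigoplus_{p=0}^{n-k-2}F_p\otimes F_{n-1-p}$$
with a direct summand of $T_{n-1}$. Choose $h:T_{n-1}\to P$ which equals $\sigma$ on the term $p=i$ and vanishes on the other terms. For $p\le i$, $x\in F_p$, and $y\in F_{n-p}$, one has
$$h(d(xy))=h((dx)y)+(-1)^ph(x\,dy)=\begin{cases}0&\text{if $p<i$,}\\ \gamma(x\otimes y)&\text{if $p=i$.}\end{cases}$$
Therefore $\ep+h\circ d$ kills $dT_{n+1}$ and satisfies \eqref{match} for all indices at most $i$. Induction completes the proof.
\end{proof}

\section{The main result.}

Theorem~\ref{main} rests on Lemma~\ref{orient} and on the following lemma, whose proof occupies Section~\ref{sec-ideal}.

\begin{lemma}\label{ideal}
Retain Data~{\rm\ref{data}} and the map $\ep$ of Lemma~{\rm\ref{orient}}. Define $N\subseteq T$ by
$$N_j=\begin{cases}
\{t\in T_j\mid \ep(T_{n-j}\,t)=0\}&\text{if $j\ge k+2$,}\\
dN_{k+2}&\text{if $j=k+1$,}\\
0&\text{if $j\le k$.}\end{cases}$$
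In particular, $N_j=T_j$ for $j>n$. Then
\begin{enumerate}[\rm(a)]
\item\label{ideal.a} $N$ is an ideal of $T$ and $dN\subseteq N$,
\item\label{ideal.b} $T=F\oplus N$, and
\item\label{ideal.c} if $t\in N$ has positive even degree, then $t^{(r)}\in N$ for all $r\ge 1$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{main}
Let $P$ be a commutative ring, $F$ be a self-dual resolution of length $n\ge 3$ over $P$, and $k$ be the largest integer less than $n/2$. Then $F$ has the structure of a $\DGG$-algebra if and only if $F$ agrees through degree $k$ with some $\DGG$-resolution $A$.

Given such an $A$, the structure on $F$ can be chosen so that the following statements hold.
\begin{enumerate}[\rm(a)]
\item\label{main.a} The identification $A_{\le k}=F_{\le k}$ extends to a homomorphism of $\DGG$-algebras $A\to F$.
\item\label{main.b} The product $F_i\otimes F_{n-i}\to F_n$ is a perfect pairing whenever $|n-2i|\ne 1$. In particular, $F$ exhibits Poincar\'e duality if $n$ is even.
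\item\label{main.c} If $n$ is odd and the entries of $d:F_{k+1}\to F_k$ lie in the Jacobson radical of $P$, then $F$ exhibits Poincar\'e duality.
\end{enumerate}
\end{theorem}

\begin{proof}
If $F$ is a $\DGG$-algebra, then one may take $A=F$. Conversely, suppose that $A$ is given, so that Data~\ref{data} is available. By parts (\ref{ideal.a}) and (\ref{ideal.c}) of Lemma~\ref{ideal}, the product, the differential, and the divided powers of $T$ pass to $T/N$. By part (\ref{ideal.b}), the natural map $F\to T/N$ is an isomorphism of complexes. This makes $F$ a $\DGG$-algebra, and $A\subseteq T\to T/N\cong F$ is the homomorphism required in (\ref{main.a}).

The map $\ep$ vanishes on $N_n$, because $n\ge k+2$, and it restricts to the isomorphism $\la 1,-\ra$ on $F_n$. Under this isomorphism the product $F_i\otimes F_{n-i}\to F_n$ becomes $x\otimes y\mapsto\ep(xy)$. Hence the product is perfect exactly when $\Phi_i$ is bijective, where
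$$\Phi:F\to F^\vee,\qquad \Phi(x)(y)=\ep(xy).$$
The map $\Phi$ is a map of complexes, since $\ep$ kills boundaries. By Lemma~\ref{orient}, $\Phi_i=\phi_i$ for $0\le i\le n-k-2$. By graded commutativity, $\Phi_{n-i}$ is the transpose of $\Phi_i$ up to sign; so $\Phi_i$ is also bijective for $i\ge k+2$. Moreover, $F$ and $F^\vee$ are acyclic complexes of free modules and $\Phi_0=\phi_0$; so $\Phi$ is a homotopy equivalence.

If $n=2k+2$, then only the degree $k+1$ remains, and Observation~\ref{onedegree} applies. If $n=2k+1$, then only the degrees $k$ and $k+1$ remain, and these are the degrees with $|n-2i|=1$. This proves (\ref{main.b}).

Assume the hypothesis of (\ref{main.c}) and let $\kappa=P/\mathfrak m$ for a maximal ideal $\mathfrak m$. Each of the complexes $F\otimes\kappa$ and $F^\vee\otimes\kappa$ is the direct sum of its part in degrees at most $k$ and its part in degrees at least $k+1$. Apply Observation~\ref{onedegree} to the quasi-isomorphism $\Phi\otimes\kappa$ on each part to see that $\Phi\otimes\kappa$ is bijective. Thus the determinants of $\Phi_k$ and $\Phi_{k+1}$ lie in no maximal ideal, and (\ref{main.c}) follows.
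\end{proof}

\begin{remark}
If $n=4$, then $k=1$, and $A$ exists by Lemma~\ref{stabilize}. So Theorem~\ref{main} contains \cite[Thm.~4.6]{Ku19}, without the Noetherian hypothesis. The proof is independent of \cite{KM80,K87,Ku19}, and the primes $2$ and $3$ play no special role in it.
\end{remark}

For minimal resolutions, the criterion involves only the ranks of the modules $A_i$.

\begin{corollary}\label{local}
Let $(P,\mathfrak m,\kappa)$ be a Noetherian local ring, $I$ be a perfect Gorenstein ideal of grade $n\ge 3$, and $F$ be the minimal resolution of $P/I$. The following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $F$ is a $\DGG$-algebra which exhibits Poincar\'e duality.
\item Some $\DGG$-resolution $A$ of $P/I$ has $\rank A_i=\rank F_i$ for all $i<n/2$.
\end{enumerate}
These conditions hold if $n$ is $5$ or $6$ and the product $\bigwedge^2\Tor_1^P(P/I,\kappa)\to\Tor_2^P(P/I,\kappa)$ is injective.
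\end{corollary}

\begin{proof}
The complex $F$ is self-dual and is a direct summand of every resolution of $P/I$. So (b) says that $F$ and $A$ agree in degrees less than $n/2$, and Theorem~\ref{main} gives the equivalence.

For the last assertion, extend the identity of $F_{\le 1}$ to a map from the Koszul complex $\bigwedge F_1$ to $F$. Its component $\bigwedge^2F_1\to F_2$ reduces modulo $\mathfrak m$ to the product on $\Tor$, and so it is a split injection. Adjoin a basis of a complementary summand of $F_2$ to $\bigwedge F_1$, and then apply \ref{tate} with $k=2$.
\end{proof}

When the criterion fails, it can be restored without changing $F_0$, $F_1$, $F_{n-1}$, or $F_n$.

\begin{corollary}\label{stable}
Let $F$ be a self-dual resolution of length $n\ge 3$ over a commutative ring. There is a trivial complex $C$, with $C_i=0$ unless $2\le i\le n-2$, such that $F\oplus C$ is self-dual and is a $\DGG$-algebra. If $n$ is even, then this algebra exhibits Poincar\'e duality.
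\end{corollary}

\begin{proof}
Let $k$ be as in Theorem~\ref{main} and let $r_2,\dots,r_k$ be as in Lemma~\ref{stabilize}. For $2\le i\le k$, add $\CC_i(P^{r_i})$ to $F$; if $n-1-i\ne i$, add also its dual $\CC_{n-1-i}(P^{r_i})$. The result is self-dual. The summands of the second kind lie in degrees greater than $k$, so Theorem~\ref{main} applies.
\end{proof}

\begin{example}\label{odd}
The exception in Theorem~\ref{main}(\ref{main.b}) occurs for every odd $n=2k+1\ge 3$. Let $K$ be the Koszul complex on the variables of $P=\mathbb F_2[z_1,\dots,z_n]$ and let $F=K\oplus\CC_k(P)$. This resolution is self-dual. It satisfies the criterion of Theorem~\ref{main}: adjoin to $K$ one variable of degree $k$ with zero differential, and apply \ref{tate}.

Give $F$ any $\DGG$-structure. We claim that $y\,dy=0$ for all $y\in F_{k+1}$. If $k$ is odd, then $y\,dy=d(y^{(2)})$ and $y^{(2)}\in F_{n+1}=0$. If $k$ is even, then $d(y\,dy)=(dy)^2=2(dy)^{(2)}=0$ and $d$ is injective on $F_n$. Thus the bilinear form $(y,y')\mapsto y\,dy'$ on $F_{k+1}/(z_1,\dots,z_n)F_{k+1}$ is alternating, and its rank is even. On the other hand, $d:F_{k+1}\to F_k$ has rank one modulo the variables; so the form would have rank one if $F_{k+1}\otimes F_k\to F_n$ were perfect. Therefore no $\DGG$-structure on $F$ exhibits Poincar\'e duality.
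\end{example}

\section{The proof of Lemma~\ref{ideal}.}\label{sec-ideal}

\begin{proof}
(\ref{ideal.a}) For every $j$, let $O_j=\{t\in T_j\mid\ep(T_{n-j}\,t)=0\}$. Associativity in $T$ shows that $O$ is an ideal. If $t\in O_j$ and $s\in T_{n-j+1}$, then
$$(-1)^{|s|}\ep(s\,dt)=\ep(d(st))-\ep((ds)t)=0;$$
so $dO\subseteq O$. It follows that $N\subseteq O$ and $dN\subseteq N$. The product of an element of $N$ with an element of positive degree lies in $O_{\ge k+2}=N_{\ge k+2}$. Hence $N$ is an ideal.

\medskip
(\ref{ideal.b}) The equality $T_j=F_j\oplus N_j$ is clear for $j\le k$ and for $j>n$. Let $k+2\le j\le n$. Then $n-j\le n-k-2\le k$; so $T_{n-j}=F_{n-j}$, and $N_j$ is the kernel of
$$T_j\to F_{n-j}^*,\qquad t\mapsto\ep(-\cdot t).$$
By Lemma~\ref{orient}, the restriction of this map to $F_j$ is an isomorphism. Thus
\begin{equation}\tag{$\dagger$}\label{high}
T_j=F_j\oplus N_j\qquad\text{for all $j\ge k+2$.}
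\end{equation}

It remains to treat the degree $k+1$. Let $t\in T_{k+1}$. The element $dt$ is a cycle in $T_k=F_k$; so $dt=dy$ for some $y\in F_{k+1}$. The cycle $t-y$ is a boundary in $T$. By \eqref{high}, $t-y=d(y'+v)$ with $y'\in F_{k+2}$ and $v\in N_{k+2}$. Therefore
$$t=(y+dy')+dv\in F_{k+1}+N_{k+1}.$$

Now suppose that $y\in F_{k+1}$ equals $dv$ for some $v\in N_{k+2}$. Then $y$ is a cycle of $F$; so $y=dy'$ with $y'\in F_{k+2}$. The cycle $y'-v$ is a boundary in $T$. By \eqref{high} in degree $k+3$,
$$y'-v=dy''+dv'\qquad\text{with $y''\in F_{k+3}$ and $v'\in N_{k+3}$.}$$
By \eqref{high} in degree $k+2$, $y'=dy''$. Hence $y=0$, and $F_{k+1}\cap N_{k+1}=0$.

\medskip
(\ref{ideal.c}) We may assume that $r\ge 2$ and $|t|\ge k+1$. Then $|t^{(r)}|\ge 2k+2\ge n$, and there is nothing to prove unless $|t^{(r)}|=n$. In that case $r=2$ and $t\in N_{k+1}=dN_{k+2}$. Consequently $d(t^{(2)})=(dt)t=0$. Since $T$ is acyclic,
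$$t^{(2)}\in dT_{n+1}=dN_{n+1}\subseteq N_n.$$
This completes the proof.
\end{proof}

\section{The bounds are sharp.}\label{sec-sharp}

We first record the criterion which is available without self-duality. Its proof is a variant of the usual truncation of a Tate resolution (see \cite[\S2.2]{Av98}). The case $n=3$, in which the condition is automatic, is \cite[Prop.~1.3]{BE77}.

\begin{proposition}\label{general}
A finite resolution $F$ of length $n\ge 3$ is a $\DGG$-algebra if and only if it agrees through degree $n-2$ with some $\DGG$-resolution.
\end{proposition}

\begin{proof}
Only sufficiency needs proof. Apply Lemma~\ref{embed} with $k=n-2$ and let $N=\ker\pi$. The complex $N$ is exact, $N_j=0$ for $j\le n-2$, and $N_j=T_j$ for $j>n$. In particular, $N_{n-1}=dN_n$. If $x\in T_1$ and $v\in N_n$, then $x\,dv=(dx)v-d(xv)\in N_n$. All other products of $N$ with elements of positive degree have degree greater than $n$, and so do the divided powers $t^{(r)}$ with $t\in N$ and $r\ge 2$. Hence $F\cong T/N$ is a $\DGG$-algebra.
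\end{proof}

Thus self-duality cuts the range of degrees which must be matched roughly in half. We now show that neither range can be shortened.

\begin{data}\label{ideals}
Consider the monomial ideals
\begin{align*}
J_4&=(z_1^2,\ z_1z_2,\ z_2z_3,\ z_3z_4,\ z_4^2,\ z_2^2,\ z_3^2)\quad\text{and}\\
J_5&=(z_1z_2,\ z_2z_3,\ z_3z_4,\ z_4z_5,\ z_5z_6,\ z_1z_7,\ z_4z_7,\ z_3z_8,\ z_6z_8,\ z_7z_8)
\end{align*}
in the polynomial rings $\RR[z]$ in four and eight variables, respectively. The ideal $J_4$ is perfect of grade four. Start with the octahedron whose pairs of opposite vertices are $\{1,2\}$, $\{5,6\}$, and $\{7,8\}$. Subdivide the edge $\{1,7\}$ with a new vertex $3$ and the edge $\{6,8\}$ with a new vertex $4$. The Stanley--Reisner ideal of the resulting $2$-sphere is $J_5$. Therefore $J_5$ is Gorenstein of grade five \cite[\S5.6]{BH}, and its minimal graded resolution is self-dual.

Fix $c\in\{4,5\}$, an integer $s\ge 0$, and a commutative $\RR$-algebra $R$. Put
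$$P=R[z,t_1,\dots,t_s]\qquad\text{and}\qquad I=J_cP+(t_1,\dots,t_s).$$
Let $f_1,f_2,\dots$ be the generators of $J_c$, in the order listed.
\end{data}

The obstruction in these ideals is a known triple Massey product on $f_1$, $f_3$, and $f_5$. For $J_4$ it comes from Avramov's example \cite[Ex.~2.2 and 5.1.4]{Av81}. For $J_5$ it is due to Baskakov \cite{Ba03} and Denham and Suciu \cite[\S8]{DS07}; see also \cite{Ne26}. We need a form of it which applies to non-minimal resolutions and which singles out one element.

\begin{lemma}\label{massey}
In the situation of Data~{\rm\ref{ideals}}, let $P\to\kappa$ be a homomorphism to a field which kills all of the variables $z$ and $t$. Let $A$ be any $\DG$-resolution of $P/I$. Choose $a_i,b_i\in A_1$ with $da_i=f_i$ and $db_i=t_i$. Then, for $0\le j\le s$, the image of
$$(a_1+a_5)\,a_3\,b_1\cdots b_j$$
in $A_{j+2}\otimes\kappa$ is a non-zero boundary of the complex $A\otimes\kappa$.
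\end{lemma}

\begin{proof}
Let $x$ and $y$ be homogeneous cycles in a $\DG$-algebra $B$ over $\kappa$, with $|x|=1$. If $dw=xy$, then $xw$ is a cycle because $x^2=0$. Call the pair $(x,y)$ {\it essential} if $xy$ is a boundary and, for every $w$ with $dw=xy$, the cycle $xw$ is not a boundary. As $w$ varies, the classes $[xw]$ form one coset of $[x]\cdot\HH_{|y|+2}(B)$. Therefore a pair is essential if and only if its image under a quasi-isomorphism of $\DG$-algebras is essential. An essential pair has $xy\ne 0$, since otherwise one could take $w=0$. So it suffices to show that the pair $(a_1+a_5,\ a_3b_1\cdots b_j)$ is essential in $A\otimes\kappa$.

This assertion does not depend on $A$ or on the elements $a_i,b_i$. Indeed, use \ref{tate} to enlarge the Koszul complex on the $f_i$ and $t_i$ to a resolution $T$. Since $\mathbb Q\subseteq P$, the algebra $T$ is the free graded-commutative algebra on its variables. As $A$ is acyclic, there is a map of $\DG$-algebras $T\to A$ which sends the variables of degree one to the $a_i$ and $b_i$. This map is a homotopy equivalence of complexes, and so $T\otimes\kappa\to A\otimes\kappa$ is a quasi-isomorphism.

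We may therefore take $A$ to be the tensor product of the Taylor resolution of $P/J_cP$ (see \cite[2.1]{Av81}) and the Koszul complex on the $t_i$. Then
$$A\otimes\kappa=M\otimes_\kappa\textstyle\bigwedge(b_1,\dots,b_s),\qquad db_i=0,$$
where $M$ has the following description. It has a basis $\{e_S\}$ indexed by the sets $S$ of indices of generators of $J_c$, and $a_i=e_i$. Let $f_S$ be the least common multiple of $\{f_i\mid i\in S\}$. If $f_S$ and $f_{S'}$ are relatively prime, then $e_Se_{S'}$ is the exterior product; otherwise it is zero. The element $de_S$ is the part of the simplicial boundary of $e_S$ which involves the sets $S'$ with $f_{S'}=f_S$.

For both values of $c$, the only generators which divide $f_{12345}$ are $f_1,\dots,f_5$, the only generators which divide $f_{35}$ are $f_3,f_4,f_5$, and
$$de_{123}=-e_{13},\qquad de_{345}=-e_{35},\qquad de_{12345}=-e_{1345}+e_{1245}-e_{1235}.$$
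Put $x=e_1+e_5$. Then
$$xe_3=e_{13}-e_{35}=d(e_{345}-e_{123}).$$
Let $\lambda:M_4\to\kappa$ be the sum of the coefficients of $e_{1245}$ and $e_{1345}$. The only basis element whose boundary involves either of these is $e_{12345}$; so $\lambda$ kills boundaries. Let $w\in M_3$ and let $\alpha$ be the coefficient of $e_{345}$ in $w$. The equations
$$e_1e_{345}=e_{1345}\qquad\text{and}\qquad e_1e_{245}=e_5e_{124}=e_5e_{134}=0$$
show that $\lambda(xw)=\alpha$. The coefficient of $e_{35}$ in $dw$ is $-\alpha$. If $dw=xe_3$, then $\alpha=1$ and $xw$ is not a boundary. Thus $(x,e_3)$ is essential in $M$.

Finally, the complex $A\otimes\kappa$ is a direct sum of copies of $M$, one for each monomial in the $b_i$, and multiplication by $x$ respects this decomposition. By looking at the coefficient of $b_1\cdots b_j$, one sees that $(x,e_3b_1\cdots b_j)$ is essential.
\end{proof}

\begin{theorem}\label{sharp}
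The following resolutions exist over polynomial rings over $\RR$.
\begin{enumerate}[\rm(a)]
\item\label{sharp.a} For each $n\ge 5$, with $k$ the largest integer less than $n/2$, there is a self-dual resolution of length $n$ which agrees through degree $k-1$ with a $\DGG$-resolution but is not a $\DG$-algebra.
\item\label{sharp.b} For each $n\ge 5$, there is a self-dual resolution $G$ of length $n$ with the following property. If $C$ is a trivial complex and $G\oplus C$ is a $\DG$-algebra, then $C_i\ne 0$ for every $i$ with $2\le i\le n-2$.
\item\label{sharp.c} For each $n\ge 4$, there is a finite resolution of length $n$ which agrees through degree $n-3$ with a $\DGG$-resolution but is not a $\DG$-algebra.
\end{enumerate}
Thus the ranges of degrees in Theorem~{\rm\ref{main}}, Corollary~{\rm\ref{stable}}, and Proposition~{\rm\ref{general}} are optimal.
\end{theorem}

\begin{proof}
Use Data~\ref{ideals} with $R=\kappa=\RR$ and $s=n-c$. Let $G$ be the minimal graded resolution of $P/I$. It has length $n$, the differential of $G\otimes\kappa$ is zero, and $G$ is self-dual if $c=5$. By Lemma~\ref{massey}, every $\DG$-resolution $A$ of $P/I$ satisfies
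\begin{equation}\label{nonmin}
d(A_{i+1}\otimes\kappa)\ne 0\qquad\text{for $2\le i\le n-c+2$.}
\end{equation}

Take $c=5$. Assertion (\ref{sharp.b}) is immediate from \eqref{nonmin}. For (\ref{sharp.a}), apply Lemma~\ref{stabilize} to $G$ and $k-1$, and put
$$F=G\oplus\bigoplus_{i=2}^{k-1}\big(\CC_i(P^{r_i})\oplus\CC_{n-1-i}(P^{r_i})\big).$$
Every index $n-1-i$ which occurs is greater than $k$. So $F$ is self-dual, $F$ agrees through degree $k-1$ with a $\DGG$-resolution, and $d(F_{k+1}\otimes\kappa)=0$. Since $2\le k\le n-3$, the complex $F$ violates \eqref{nonmin}.

For (\ref{sharp.c}), take $c=4$ and apply Lemma~\ref{stabilize} to $G$ and $n-3$. The resolution $G\oplus\bigoplus_{i=2}^{n-3}\CC_i(P^{r_i})$ violates \eqref{nonmin} at $i=n-2$.
\end{proof}

\begin{remark}
The resolutions in Theorem~\ref{sharp}(\ref{sharp.a}) are minimal when $n$ is $5$ or $6$. For $n\ge 7$ they are not minimal, and we do not know whether the range in Corollary~\ref{local}, which concerns only minimal resolutions, can be shortened.
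\end{remark}

\section{The local-to-global question.}\label{sec-LG}

\begin{theorem}\label{locglob}
For each $n\ge 4$ there exist a regular domain $P$, a perfect ideal $I$ of grade $n$, and a finite resolution $F$ of $P/I$ of length $n$ such that $F_{\mathfrak p}$ is a $\DGG$-algebra for every prime ideal $\mathfrak p$, but $F$ is not a $\DG$-algebra. If $n\ge 5$, then $F$ can be chosen to be self-dual.

Consequently, \eqref{LG} holds for all finite resolutions of length $n$ if and only if $n\le 3$, and it holds for all self-dual resolutions of length $n$ if and only if $n\le 4$.
\end{theorem}

\begin{proof}
Fix an even integer $r\ge\binom{10}{2}$. Let
$$R=\RR[y_0,\dots,y_r]/(y_0^2+\dots+y_r^2-1)\quad\text{and}\quad E=\{v\in R^{r+1}\mid\textstyle\sum y_iv_i=0\}.$$
The elements of $E$ are the polynomial tangent vector fields on the sphere $S^r$. The decomposition $R^{r+1}=E\oplus R\cdot(y_0,\dots,y_r)$ is orthogonal for the dot product. Hence $E\oplus R$ is free, $E$ is locally free of rank $r$, and $E\cong\Hom_R(E,R)$.

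Use Data~\ref{ideals} with this ring $R$, with $c=4$ if $n=4$, with $c=5$ if $n\ge 5$, and with $s=n-c$. Then $P$ is a regular domain and $I$ is perfect of grade $n$. Let $G$ be the extension to $P$ of the minimal graded resolution of $\RR[z]/J_c$, let $K$ be the Koszul complex on $t_1,\dots,t_s$, and define
$$F=\big(G\oplus\CC_2(E\otimes_RP)\big)\otimes_PK.$$
The free modules $G_2$ and $G_3$ are not zero and $E\oplus R$ is free; so every $F_i$ is free. Thus $F$ is a finite resolution of $P/I$ of length $n$. If $c=5$, then $G$ and $\CC_2(E\otimes_RP)$ are both isomorphic to their duals in length five. Since $K$ is self-dual, $F$ is self-dual in this case.

The rank of $G_1$ is at most $10$. By Lemma~\ref{stabilize}, the resolution $G\oplus\CC_2(P^r)$ agrees through degree two with a $\DGG$-resolution. It is therefore a $\DGG$-algebra, by Proposition~\ref{general} if $c=4$ and by Theorem~\ref{main} if $c=5$. By \ref{tate}, the complex $F'=(G\oplus\CC_2(P^r))\otimes_PK$ is also a $\DGG$-algebra. For every prime $\mathfrak p$, one has $F_{\mathfrak p}\cong F'_{\mathfrak p}$; so $F_{\mathfrak p}$ is a $\DGG$-algebra.

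Suppose that $F$ is a $\DG$-algebra. Choose $a_i\in F_1$ with $da_i=f_i$, and let $v$ be the image of $(a_1+a_5)a_3$ in the complex of $R$-modules $\overline F=F/(z,t)F$. The differentials of $G$ and $K$ vanish modulo $(z,t)$. Hence $d(\overline F_3)$ is the direct summand $E$ of $\overline F_2$. Let $v_E$ be the image of $v$ under a projection of $\overline F_2$ onto $E$.

For each point $p\in S^r$, apply Lemma~\ref{massey}, with $j=0$, to the homomorphism $P\to R\to\RR$ given by evaluation at $p$. The lemma says that $v(p)$ is a non-zero boundary. Because it is a boundary, $v(p)=v_E(p)$; so $v_E(p)\ne 0$. We have produced a tangent vector field without zeros on a sphere of even dimension, which is impossible. Thus $F$ is not a $\DG$-algebra.

In the remaining lengths the conclusion of \eqref{LG} is always true, by Lemma~\ref{stabilize} with $k=1$, together with Proposition~\ref{general} and Theorem~\ref{main}.
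\end{proof}

\end{document}
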